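\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\LIM}{LIM}

\begin{document}
\title[The equivariant index]{A short proof of a corrected eta invariant
formula for the equivariant index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
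Br\"uning, Kamber and Richardson stated a formula for the multiplicities of
the index of a transversally elliptic operator, in terms of integrals over
blown-up strata and eta invariants on normal spheres. We show that the
formula is false as stated, and we give a short proof of a corrected one,
valid for every compact group and every orbit structure. When the singular
strata are closed and their normal data are flat, we recover the original
formula, with one spurious factor removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed, connected Riemannian manifold with an isometric action
of a compact Lie group $G$, and let $E=E^+\oplus E^-$ be a graded Hermitian
$G$-bundle. An equivariant first order operator from $E^+$ to $E^-$ is
transversally elliptic if its symbol is invertible on the nonzero covectors
that annihilate the orbits. Each irreducible representation $(\rho,V_\rho)$
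then has finite multiplicity in the kernel and in the cokernel \cite{A}. For
such an operator $D$, we write $\ind^\rho(D)$ for the difference of the two.

The computation of this number for actions whose orbits all have the same
dimension goes back to Atiyah \cite{A} and Kawasaki \cite{K}. Br\"uning,
Kamber and Richardson considered arbitrary actions. They assume that near
each singular stratum $\Sigma_j$ the operator is homotopic to a product
$D_N*D_j$, where $D_N$ has constant coefficients on the normal spaces and
$D_j$ is an operator on the stratum. Their main theorem
\cite[Theorem 9.2]{BKR}, also announced in \cite{BKR2}, asserts that
\begin{multline}\label{printed}
\ind^\rho(D)=\int_{G\backslash\widetilde M_0}A_0^\rho\\
+\frac1{2\dim V_\rho}\sum_{j,b}
\frac{h(D_j^{S+,b})-\eta(D_j^{S+,b})}{n_b\rank W^b}
\int_{G\backslash\widetilde\Sigma_j}A^\rho_{j,b}.
\end{multline}
The tildes denote blowups, the $A$'s are Atiyah--Singer integrands, and
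$D_j^{S+}$ is the spherical part of $D_N$. The remaining notation is recalled
in Section \ref{flatSection}.

Our aim was to simplify the proof of this theorem. However,
\emph{formula \eqref{printed} is false in the generality stated}. Section
\ref{examples} gives three counterexamples, with independent causes.
\begin{enumerate}
\item The formula omits the twisting of the eigenspaces of $D_j^{S+}$ along
the stratum. For an involution of $\mathbb{CP}^2$ it gives $3/4$ for a
Lefschetz number equal to $1$.
\item It can fail when one singular stratum lies in the closure of another,
even on a flat torus.
\item The factor $n_b$ should not be present.
\end{enumerate}

We therefore prove a corrected theorem. For arbitrary $G$ and arbitrary
strata, the result (Theorem \ref{main}) is
\[
\ind^\rho(D)=\int_{G\backslash\widetilde M_0}A_0^\rho
+\frac12\LIM_{t\to0}\sum_j\sum_{\lambda\le0}\erfc(|\lambda|\sqrt t)
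\int_{G\backslash\widetilde\Sigma_j}\str K^\rho_{j,\lambda}(t,x,x).
\]
Here $\LIM$ is the constant term of an asymptotic expansion, the nonzero
$\lambda$ are eigenvalues of an operator on a normal sphere, and
$K^\rho_{j,\lambda}$ is an ordinary heat kernel on the orbit space of the
stratum. If the singular strata are closed, the second term becomes an eta
invariant in which each eigenvalue of $D_j^{S+}$ is weighted by an index
(Theorem \ref{closed}). This case uses exactly the hypothesis and the blowup
of \cite{BKR}. If the normal data are also flat, we obtain \eqref{printed}
without $n_b$ (Corollary \ref{flat}).

Two qualifications apply when the strata are not all closed. First, we take
the constant term of the whole sum, and we do not claim that it factors into
eta invariants times integrals. Second, our hypothesis is a pointwise
condition \eqref{clifford} on the symbol. At each stratum it is weaker than
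the product form, and every operator of Dirac type satisfies it, but we
require that one homotopy achieve it at all strata together.

The only earlier argument known to us is that of \cite{BKR}. It uses an
auxiliary operator on a doubled hemisphere, the equivariant
Atiyah--Patodi--Singer theorem \cite{APS,Do}, a splitting of heat kernels over
isotropy representations, and repeated doubling of $M$. We need none of these.
We cut $M$ into a regular part and one tube for each singular stratum, and we
evaluate the heat supertrace over a tube by a commutator identity and a
Fourier transform in the radial variable. The analytic input is elliptic
regularity, finite propagation speed, and the ordinary local heat expansion.

The plan of blowing up the strata and collecting spherical eta invariants is
due to \cite{BKR}; the geometry of the blowup is also developed in \cite{AM}.
Our computation on a cylinder adapts ideas from the proofs of the
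Atiyah--Patodi--Singer theorem in \cite{APS,Me,HWW}. In particular, the trace
of a commutator and the exponential weights are used as in \cite{Me}. The
localization by wave operators comes from \cite{CGT}. That the eta invariant
of a fibre bundle depends on its twisting is well known \cite{BC,Z,Go}, and
the resulting eta forms occur in the index formula of Albin and Gell-Redman
for stratified spaces \cite{AG}.

Section \ref{prelim} collects the facts we need about local supertraces.
Section \ref{tubeSection} contains the computation on a tube, and Section
\ref{desingSection} constructs the tubes. The index formulas follow in Section
\ref{mainSection} and the counterexamples in Section \ref{examples}. An
appendix describes the spectrum of $D^{S+}$.

\section{Local supertraces of transversally elliptic operators}\label{prelim}

Unless we say otherwise, a first order operator is odd, formally self-adjoint
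and equivariant, and acts on $E$-valued half-densities. The given operator and
its adjoint together form such an operator $D$. We write $\gamma$ for the
grading and $c$ for the symbol, so that $c(du)=[D,u]$. Homotopies are through
transversally elliptic operators, and they preserve $\ind^\rho$ \cite{A}.

The multiplicity space of $\rho$ in $L^2(E)$ is $L^2(E\otimes V_\rho^*)^G$.
We may therefore tensor $E$ with $V_\rho^*$ and adopt the following
convention: \emph{all traces are taken over invariant sections}, and all
subsets, cutoff functions and self-adjoint extensions are invariant. We fix an
integer $m>\dim M$. The sign $\simeq$ means equality up to $O(t^\infty)$ as
$t\to0^+$.

\begin{lemma}\label{traceLemma}
Let $Y$ be a $G$-manifold of dimension less than $m$, and let $\Delta\ge0$ be
self-adjoint on $L^2(Y,E)$. Suppose that on $C_c^\infty(U)$, with $U$ open,
$\Delta$ is a second order transversally elliptic differential operator. Then
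$(1+\Delta)^{-m}$ maps invariant $L^2$ sections continuously into
$H^{2m}_{\mathrm{loc}}(U)$. If $\varphi$ is bounded and compactly supported in
$U$, then $\varphi(1+\Delta)^{-m}$ is of trace class, with a bound depending
only on $\sup|\varphi|$ and on the data near the support of $\varphi$.
\end{lemma}

\begin{proof}
The Casimir operator of $G$ vanishes on invariant sections, and its sum with
$\Delta$ is elliptic on $U$. Apply interior regularity to this sum. On a
compact set, the inclusion of $H^l$ in $L^2$ is of trace class for $l>\dim Y$.
\end{proof}

We use finite propagation speed in the following form \cite{Ch}. For a
formally self-adjoint first order $D$, the equation $\partial_su=iDu$ with
$u(0)\in C_c^\infty$ has a smooth solution for small $|s|$, whose support
spreads at a speed bounded by the symbol. This solution is $e^{isD}u(0)$ for
every self-adjoint extension. If the solutions exist and keep compact support
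for all $s$, then $D$ and its powers are essentially self-adjoint.

Given $\ell>0$, cutting off the Fourier transform of the Gaussian gives
\begin{equation}\label{gauss}
e^{-tx^2}=f_t(x)+q_t(x),
\end{equation}
where $f_t$ is even, $\widehat{f_t}\in C_c^\infty(-\ell,\ell)$, and
$q_t=O(t^\infty)$ in the Schwartz space.

\begin{lemma}\label{locality}
Let $D$ be transversally elliptic near the compact support of a bounded
function $\varphi$. Up to $O(t^\infty)$, the \textbf{local supertrace}
\[
\Theta(\varphi;D)=\Str(\varphi e^{-tD^2})
\]
is the same for all self-adjoint operators, on any $G$-manifolds, that agree
with $D$ near this support.
\end{lemma}

\begin{proof}
For small $\ell$, finite propagation shows that $\varphi f_t(D)$ is the same
for all of them. By Lemma \ref{traceLemma}, the trace norm of
$\varphi q_t(D)$ is $O(t^\infty)$.
\end{proof}

On a manifold $Y$ with one orbit type, the invariant sections are the sections
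of a bundle over the manifold $G\backslash Y$ with fibres $E_y^{G_y}$, and $D$
induces an elliptic operator there \cite{BH}. Let $n=\dim G\backslash Y$. By
Lemma \ref{locality} and the local heat expansion \cite[\S1.8]{Gi},
$\Theta(\varphi;D)$ has an expansion in the powers $t^{(l-n)/2}$, $l\ge0$. Its
constant term is $\int_{G\backslash Y}\varphi A$, where $A$ is a locally
determined density, the \textbf{Atiyah--Singer integrand}. We write $A^\rho$
for this density after tensoring with $V_\rho^*$.

\section{The heat supertrace over a tube}\label{tubeSection}

\subsection{Product operators}

Let $\Sigma$ be a $G$-manifold with one orbit type, not necessarily compact.
Let $\pi:N\to\Sigma$ be a Euclidean $G$-bundle with norm function $r$. Let $E$
be a graded Hermitian $G$-bundle on $\Sigma$, pulled back to $N$.

\begin{definition}\label{productDef}
An operator defined near $\{r\le a\}$ is a \textbf{product with cylindrical
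end} if it is a sum $Q+B$ of first order operators such that $QB+BQ=0$ and the
following hold.
\begin{enumerate}
\item $Q$ is a family of elliptic operators on the fibres. It is independent
of the base point in suitable local isometric trivializations of $N$ and $E$.
\item $B$ is the horizontal lift, for an invariant metric connection on $N$,
of a transversally elliptic operator on $\Sigma$.
\item For some $a_0<a$ we have $Q=Z(\partial_r+S)$ on $r\ge a_0$. Here $Z$ is
an odd unitary bundle map with $Z^2=-1$, $S$ is an even self-adjoint operator
on the unit spheres, and neither depends on $r$.
\end{enumerate}
\end{definition}

The symmetry of $Q$ gives $ZS=-SZ$. Since $B$ commutes with $r$ and
$\partial_r$, it anticommutes with $Z=[Q,r]$ and commutes with $S$. We extend
$Q$ by the formula in (3), so that each fibre has an infinite cylindrical end.

For $\lambda\neq0$, let $F_\lambda\to\Sigma$ be the bundle of
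$\lambda$-eigenspaces of $S$. Let $L$ be the bundle of $L^2$ solutions of
$Qu=0$ on the fibres, let $\widehat L$ be the bundle of bounded solutions, and
put
\[
F_0=L\oplus\widehat L.
\]
These are graded $G$-bundles of finite rank; for $F_0$ this is shown in Step 4
below. We give $L$ and $\widehat L$ the $L^2$ metric of the ball $r\le a$. The
operator $B$ preserves the sections of each of these bundles and is
transversally elliptic on them.

Fix a compact set $\widetilde\Sigma\subset\Sigma$ with characteristic function
$\varphi$, and let $C$ be the part of $\{r\le a\}$ that lies over it. To fix
self-adjoint realizations, we replace $B$ by $\kappa B\kappa$, where
$\kappa\in C_c^\infty(\Sigma)$ equals $1$ near $\widetilde\Sigma$. This does
not affect the commutation relations.

\subsection{The splitting formula}

\begin{proposition}\label{tube}
With this notation,
\[
\Theta(1_C;Q+B)\simeq\frac12\sum_{\lambda\le0}\erfc(|\lambda|\sqrt t)\,
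\Theta(\varphi;B|_{F_\lambda}).
\]
\end{proposition}

\begin{proof}
We may assume that $G\backslash\Sigma$ is connected, so that all the fibre
operators are isomorphic. By finite propagation, $Q$, $B$ and $Q+B$ are
essentially self-adjoint, and $Qe^{isB}=e^{-isB}Q$ on $C_c^\infty$. Thus even
functions of $B$ commute with $Q$, and $e^{-t(Q+B)^2}=e^{-tQ^2}e^{-tB^2}$. Put
\[
T=\varphi e^{-tB^2},\qquad 0<t\le1.
\]
This operator is even, and it commutes with $Q$, $Z$, $S$ and functions of
$r$. For a bundle $F$ on whose sections $T$ acts, write $[F]=\Str(T|_F)$.
Since $Z$ is odd and anticommutes with $S$,
\begin{equation}\label{sym}
[F_{-\lambda}]=-[F_\lambda]\quad(\lambda\ne0),\qquad[\ker S]=0.
\end{equation}

Apply Lemma \ref{traceLemma} to $Q^2+B^2$ on $N$, and to $S^2+B^2$ on the unit
sphere bundle. If $|\chi(r)|\le1$ and $\chi$ vanishes for $r>R$, where
$R\ge1$, we obtain the trace norm bounds
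\begin{align}
\|\chi\,q(Q)T\|_1&\le \mathrm{const}\cdot R\,t^{-m}
\sup_{x\in\operatorname{spec}Q}(1+x^2)^m|q(x)|,\label{est1}\\
\|T|_{F_\lambda}\|_1&\le\mathrm{const}\cdot t^{-m}(1+\lambda^2)^m.\label{est2}
\end{align}
The factor $R$ comes from the translation invariance of the end. The
eigenvalues of $S$ obey Weyl's bound, so all the sums below converge.

\emph{Step 1: a functional on test functions.}
Let $f$ be even, with $\widehat f\in C_c^\infty(-\ell,\ell)$. On sections
supported in $r>a_0+\ell$, the operator $f(Q)$ agrees with $f(Q_\infty)$, where
$Q_\infty=Z(\partial_r+S)$ on the two-sided cylinder. The odd unitary $Z$
commutes with $T$ and with $Q_\infty^2=-\partial_r^2+S^2$. Hence
$\Str(\chi f(Q)T)=0$ if $\chi(r)$ has compact support in that region. It
follows that
\[
\Phi(f)=\Str(\chi f(Q)T)
\]
has the same value for all bounded, compactly supported $\chi(r)$ that equal
$1$ near $[0,a_0+\ell]$. We shall prove the exact identity
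\begin{equation}\label{exact}
\Phi(f)=\tfrac12f(0)[F_0]+\sum_{\lambda<0}e_f(\lambda)[F_\lambda],
\end{equation}
where
\[
e_f(\lambda)=\frac{|\lambda|}{2\pi}\int_{\mathbb R}
\frac{f(\sqrt{\xi^2+\lambda^2})}{\xi^2+\lambda^2}\,d\xi .
\]
Note that $|e_f(\lambda)|\le\frac12\sup_{|x|\ge|\lambda|}|f(x)|$, and that
$e_f(\lambda)\to\frac12f(0)$ as $\lambda\to0$.

\emph{Step 2: the case $f(0)=0$.}
Write $f(x)=xf_1(x)$. Then $f_1$ is odd and
$\widehat{f_1}\in C_c^\infty(-\ell,\ell)$. Take $\chi$ smooth. The
anticommutator of the odd operators $Q$ and $\chi f_1(Q)T$ has supertrace
zero, as one sees by truncating the spectrum of $Q$ and using \eqref{est1}.
Since $[Q,\chi]=\chi'Z$, this says that
\[
2\Phi(f)=-\Str(\chi'Zf_1(Q_\infty)T).
\]
The Fourier transform in $r$ turns $Zf_1(Q_\infty)$ into
$-(i\xi+S)f(\mu)/\mu^2$, where $\mu^2=\xi^2+S^2$. The term with $i\xi$
integrates to zero, and $\int\chi'=-1$. Thus
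\[
2\Phi(f)=-\sum_{\lambda\neq0}\sign(\lambda)e_f(\lambda)[F_\lambda],
\]
which is \eqref{exact} by \eqref{sym}.

\emph{Step 3: the case of invertible $S$.}
Now $Q^2$ has a positive lower bound outside a compact part of each fibre. So
$0$ is not in the essential spectrum of the fibre operator, and
$L=\widehat L$ has finite rank. Let $f^s(x)=f(sx)$. In $\Phi(f^s)$ we may use a
cutoff with $R=O(s)$. On the spectrum of $Q$, the function $f^s-f(0)1_{\{0\}}$
is $O(s^{-\infty})$ in the norm occurring in \eqref{est1}. Therefore
$\Phi(f^s)\to f(0)[L]$ as $s\to\infty$. By \eqref{est2}, the sum
$\sum_{\lambda<0} e_{f^s}(\lambda)[F_\lambda]$ tends to $0$. Apply Step 2 to
$f-f^s$ and pass to the limit. This gives \eqref{exact}.

\emph{Step 4: the general case.}
Choose a smooth $w(r)$ that vanishes near $0$ and equals $r$ for $r\ge a_0$,
and set
\[
Q_\delta=e^{\delta w\gamma}Qe^{\delta w\gamma}=Q+\delta\,c(dw)\gamma .
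\]
Its spherical operator $S+\delta\gamma$ is invertible for small $\delta\ne0$.
Also, $Q_\delta$ commutes with even functions of $B$, which is the only
relation between $Q$ and $B$ used in Steps 1--3. So Step 3 applies to
$Q_\delta$.

On the end, a solution of $Qu=0$ is a sum of terms $e^{-\lambda r}u_\lambda$
with $Su_\lambda=\lambda u_\lambda$. Multiplication by $e^{\delta w\gamma}$
therefore identifies the $L^2$ kernel of $Q_\delta$ with
$\widehat L^+\oplus L^-$ for $\delta>0$, and with $L^+\oplus\widehat L^-$ for
$\delta<0$. In particular, these bundles have finite rank. The eigenvalue
$-|\delta|$ of $S+\delta\gamma$ has eigenbundle $(\ker S)^-$ in the first case
and $(\ker S)^+$ in the second.

As $\delta\to0$, the operators $f(Q_\delta)e^{-tB^2}$ converge in norm. By
Lemma \ref{traceLemma} they are uniformly bounded into $H^{2m}$ near the
support of $\chi\varphi$. By interpolation, $\chi f(Q_\delta)T$ converges in
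trace norm. The two one-sided limits of Step 3 are thus
\[
\Phi(f)=f(0)\Big([\widehat L^\pm]+[L^\mp]+\tfrac12[(\ker S)^\mp]\Big)
+\sum_{\lambda<0}e_f(\lambda)[F_\lambda].
\]
Their mean is \eqref{exact}, because $[\ker S]=0$.

\emph{Step 5: the Gaussian.}
In \eqref{exact} take $f=f_t$ from \eqref{gauss}, with $\ell<a-a_0$, and take
$\chi=1_{[0,a]}$. Replacing $f_t$ by $e^{-tx^2}$ changes both sides by
$O(t^\infty)$. This follows from \eqref{est1}, \eqref{est2}, and Lemma
\ref{traceLemma} for $F_0$. For the Gaussian,
$e_f(\lambda)=\frac12\erfc(|\lambda|\sqrt t)$.
\end{proof}

\section{Desingularizing along the singular strata}\label{desingSection}

\subsection{The condition on the symbol}

A \textbf{stratum} is the inverse image in $M$ of a connected component of the
set of orbits of one type. Let $M_0$ be the principal stratum, and list the
others as $\Sigma_1,\dots,\Sigma_J$ in order of nondecreasing dimension. By
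the slice theorem \cite{Br}, the set $\overline{\Sigma_j}\setminus\Sigma_j$
lies in the union of the earlier $\Sigma_i$.

Our condition on the symbol is that, for some invariant metric,
\begin{equation}\label{clifford}
c(\nu)c(\xi)+c(\xi)c(\nu)=-2\langle\nu,\xi\rangle
\end{equation}
whenever $\xi\in T^*_xM$ and $\nu$ is conormal to the stratum through $x$.
Operators of Dirac type satisfy it. Along $\Sigma_j$, so does a product
$D_N*D_j$ as in \cite[Theorem 9.2]{BKR}. Indeed, the symbol of $D_N$ is there
assumed to be isometric on unit covectors, and the symbols of the two factors
anticommute.

\begin{definition}
A \textbf{desingularization} of $D$ is an operator $\widetilde D$ homotopic to
$D$, together with a decomposition
\[
M=\widetilde M_0\cup C_1\cup\dots\cup C_J
\]
into compact sets that overlap in measure zero. We require that
$\widetilde M_0\subset M_0$, that $C_j$ be a closed tube over a compact set
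$\widetilde\Sigma_j\subset\Sigma_j$, and that $\widetilde D$ be a product with
cylindrical end, $Q_j+B_j$, near $C_j$.
\end{definition}

When the singular strata are closed, a desingularization can be written down
directly, as in Section \ref{closedSection}. In general we treat one stratum
at a time, and we must check that later steps respect the products already
made.

\subsection{Modification of the metric, symbol and connection}

A \textbf{triple} $(\mathbf g,c,\nabla)$ consists of an invariant metric, a
transversally elliptic symbol satisfying \eqref{clifford}, and an invariant
even unitary connection on $E$. Its operator is the symmetric part of
$c\circ\nabla$, which is homotopic to every operator with symbol $c$. The
conditions on a triple are pointwise. So, in a homotopy of triples, the
parameter may be replaced by any smooth invariant function with values in
$[0,1]$.

Let $p$ be a Riemannian submersion defined on an open subset of $M$. We say
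that the triple \textbf{splits over} $p$ if the following hold.
\begin{enumerate}
\item[(S1)] The local flows of horizontal lifts of vector fields, lifted to
$E$ by $\nabla$, preserve the strata and the restrictions of $\mathbf g$, $c$
and $\nabla$ to the fibres.
\item[(S2)] Each $c(p^*\xi)$ is parallel along the fibre and anticommutes with
the restriction of $c$ to the fibre.
\end{enumerate}
The operator of such a triple is $Q+B$, where $Q$ is the operator of the fibre
data and
\[
B=\tfrac12\sum_i\big(c(p^*dz^i)\mathcal L_i+\mathcal L_i\,c(p^*dz^i)\big).
\]
Here the $z^i$ are coordinates on the base, and $\mathcal L_i$ generates the
lifted flow of $\partial/\partial z^i$. By (S1), $\mathcal L_i$ commutes with
$Q$. By (S2), $c(p^*dz^i)$ anticommutes with $Q$. Hence $QB+BQ=0$.

Now let $U$ be a relatively compact open subset of a singular stratum
$\Sigma$, and let $\varepsilon$ be small. Identify the tube of radius
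$5\varepsilon$ over $U$ with a ball bundle in the normal bundle $\pi:N\to U$ by
the exponential map. Identify $E$ with $\pi^*E$ by radial parallel transport.
The strata partition each $N_y$ into cones, and these partitions are locally
trivial in $y$ by the slice theorem. The Clifford modules $(E_y,c|_{N_y})$ are
also locally trivial.

There are therefore metric connections on $N$ whose parallel transport
preserves the partitions. Let $\nabla^N$ be the one nearest to the Levi-Civita
normal connection. Among the unitary connections on $E|_U$ that, with
$\nabla^N$, make $c|_N$ parallel, let $\nabla^E$ be the one nearest to
$\nabla$. In both cases ``nearest'' means orthogonal projection onto an affine
subspace in the Hilbert--Schmidt norm, in each tangent direction separately.
These choices are canonical, so both connections are invariant and $\nabla^E$
is even.

Use $\nabla^N$ to identify $T_{(y,v)}N$ with $T_y\Sigma\oplus N_y$. We deform
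the triple in three stages.
\begin{enumerate}
\item[(a)] Let $\Psi_s(y,v)=(y,(1-s\theta(r))v)$, where the cutoff $\theta$ is
$1$ for $r\le3\varepsilon$ and $0$ for $r\ge4\varepsilon$. Replace $\mathbf g$
and $c$ at $(y,v)$ by their values at $\Psi_s(y,v)$, and replace $\nabla$ by
$\Psi_s^*\nabla$. Let $s$ run from $0$ to $1$.
\item[(b)] Using a radial cutoff supported in $r<3\varepsilon$, move the
connection linearly until it equals $\pi^*\nabla^E$ on $r\le2\varepsilon$.
\item[(c)] Choose functions $\psi(r)>0$ and $\omega(r)$ such that
$(\psi,\omega)=(\varepsilon,1)$ near $r=\varepsilon$ and $(\psi,\omega)=(r,0)$
outside $[\varepsilon/2,3\varepsilon/2]$. Give the sphere of radius $r$ the
round metric of radius $\psi$, and multiply $c$ on its covectors by $r/\psi$.
Add $-\frac12\omega Z(\nabla Z)$ to the connection, where $Z=c(dr)$. The
homotopy is linear in $(\psi,\omega)$.
\end{enumerate}

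This is a homotopy of triples. For $v\neq0$, the conormal space of the stratum
through $(y,v)$ is a subspace of $N_y$, orthogonal to $v$ and unchanged when
$v$ is rescaled. So \eqref{clifford} persists. Stage (a) changes the symbol by
$O(\varepsilon)$, so it preserves transversal ellipticity. In stage (c) the
horizontal and vertical symbols anticommute. The symbol can then be singular
only at a covector $\pi^*\xi$ for which $\xi$ does not annihilate the orbit in
$\Sigma$, or is zero.

The final triple splits over $\pi$ for $r<2\varepsilon$. It also splits over
$(\pi,r)$ near $r=\varepsilon$. Indeed, there the data on the spheres do not
depend on $r$, and the term added in (c) makes $Z$ parallel.

\begin{lemma}\label{compatible}
Suppose the initial triple splits over $p$ on the part of the tube over an
open subset of $U$. Then, on that part, $p\circ\pi=p$ and $r$ is invariant
under the horizontal flows of $p$. Throughout \textup{(a)--(c)} the triple
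splits over $p$, with the same horizontal spaces and the same horizontal parts
of $\mathbf g$, $c$ and $\nabla$.
\end{lemma}

\begin{proof}
In this proof, ``horizontal'' and ``vertical'' refer to $p$. By (S1),
horizontal vectors are tangent to $\Sigma$, so the normals to $\Sigma$ are
vertical. The horizontal flows are isometries between fibres, so the fibres
are totally geodesic. Hence $p\circ\pi=p$, and the flows commute with the
normal exponential map and with radial parallel transport. They therefore act
on $N$ by linear isometries, and on $\pi^*E$ through their action on $E|_U$.

In horizontal directions, these actions are the parallel transports of the
Levi-Civita normal connection and of $\nabla|_U$. They already preserve the
partitions and $c|_N$, so they are also the transports of $\nabla^N$ and
$\nabla^E$. Thus, in our identifications, the horizontal and vertical spaces
and the horizontal parts of $\mathbf g$ and $\nabla$ are independent of $v$.
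By (S2), so is $c(p^*\xi)$. None of these is changed by (a)--(c).

On each fibre of $p$, stages (a)--(c) are the same construction applied to the
restricted data. They therefore commute with isomorphisms of those data,
whether or not these preserve the grading. Applied to the horizontal flows,
this gives (S1). Finally, (S2) says exactly that the unitary maps
$\exp(is\gamma c(p^*\xi))$ are automorphisms of the fibre data, so it persists
as well.
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{existence}
Every transversally elliptic operator satisfying \eqref{clifford} has a
desingularization.
\end{proposition}

\begin{proof}
Start with any triple having the given symbol, and put $X_1=M$. At step $j$ we
have a compact set $X_j$ disjoint from $\Sigma_1,\dots,\Sigma_{j-1}$, so
$\widetilde\Sigma_j=\Sigma_j\cap X_j$ is compact. Perform (a)--(c) over a
neighborhood of $\widetilde\Sigma_j$, with projection $\pi_j$, radius function
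$r_j$ and parameter $\varepsilon_j$. Let $C_j$ and $\partial_j$ be the parts of
$\{r_j\le\varepsilon_j\}$ and $\{r_j=\varepsilon_j\}$ over
$\widetilde\Sigma_j$, and put
\[
X_{j+1}=X_j\setminus(C_j\setminus\partial_j).
\]
We maintain the following property for every step $i$ already completed.
\begin{quote}
$(*)$ The triple splits over $\pi_i$ near $C_i$, and over $(\pi_i,r_i)$ near
$\partial_i$, with the horizontal data it had at step $i$.
\end{quote}

The set $X_j$ meets an earlier $C_i$ only in $\partial_i$, and it is locally
defined by inequalities $r_i\ge\varepsilon_i$. If $\varepsilon_j$ is small,
Lemma \ref{compatible} applies near each $\partial_i$ and gives
$r_i\circ\pi_j=r_i$. So the new tube meets $X_j$ exactly in its part over
$\widetilde\Sigma_j$. Consequently $X_{j+1}$ is compact, and (a)--(c) define a
homotopy on a neighborhood of $X_j$. By the same lemma, this homotopy
preserves $(*)$ there.

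We extend the homotopy over $C_{j-1},\dots,C_1$ in turn. Suppose it is defined
near $X_{i+1}$, and hence near $\partial_i$. Near $C_i$, multiply its
parameter by a cutoff function of $r_i$ that equals $1$ near $\varepsilon_i$
and vanishes slightly below $\varepsilon_i$. This extends it to a neighborhood
of $X_i$ and changes nothing near $X_{i+1}$. The function $r_i$ is invariant
under the horizontal flows of $\pi_i$. By Lemma \ref{compatible} at step $i$,
it is also invariant under those of the earlier splittings. So $(*)$ is
preserved.

After the last step, put $\widetilde M_0=X_{J+1}$. The splitting over $\pi_j$
gives $\widetilde D=Q_j+B_j$ near $C_j$, with $B_j$ as in Definition
\ref{productDef}(2). The operator $Q_j$ is elliptic on the fibres, since later
steps only move its symbol within a fibre and compose it with linear
isomorphisms. Horizontal transport trivializes it, which gives (1). The
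splitting over $(\pi_j,r_j)$ gives $Q_j=Z\partial_r+Q'$ near $\partial_j$,
where $Q'$ is independent of $r$ and anticommutes with $Z$. This is (3), with
$S=-ZQ'$.
\end{proof}

\section{The Equivariant Index Theorem}\label{mainSection}

\subsection{The main theorem}

For a desingularization of $D$, let $F_{j,\lambda}$ be the bundles of Section
\ref{tubeSection} attached to $C_j$. The operator $B_j$, cut off as in that
section, acts on $F_{j,\lambda}\otimes V_\rho^*$. It induces an operator on the
orbit space that is elliptic near $G\backslash\widetilde\Sigma_j$. Let
$K^\rho_{j,\lambda}$ be its heat kernel.

\begin{theorem}[Equivariant Index Theorem]\label{main}
Let $D$ be a first order, equivariant, transversally elliptic operator on a
closed $G$-manifold. If $D$ is homotopic to an operator satisfying
\eqref{clifford}, then it has a desingularization. For every desingularization
$\widetilde D$ of $D$ and every $\rho$,
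\begin{align*}
\ind^\rho(D)&=\int_{G\backslash\widetilde M_0}A_0^\rho
+\LIM_{t\to0}\sum_{j=1}^J\beta_j(t),\\
\beta_j(t)&=\frac12\sum_{\lambda\le0}\erfc(|\lambda|\sqrt t)
\int_{G\backslash\widetilde\Sigma_j}\str K^\rho_{j,\lambda}(t,x,x).
\end{align*}
Here $A_0^\rho$ is the Atiyah--Singer integrand of $\widetilde D$ on
$G\backslash M_0$. The sum $\sum_j\beta_j(t)$ has an asymptotic expansion in
integer powers of $\sqrt t$, and $\LIM$ denotes its constant term.
\end{theorem}

\begin{proof}
Existence is Proposition \ref{existence}. By homotopy invariance, the
McKean--Singer identity and Lemma \ref{locality}, we may apply Proposition
\ref{tube} to each tube and obtain
\[
\ind^\rho(D)=\Str e^{-t\widetilde D^2}
\simeq\Theta(1_{\widetilde M_0};\widetilde D)+\sum_j\beta_j(t).
\]
Since $\widetilde M_0$ is a compact subset of $M_0$, the first term has an
expansion in powers of $\sqrt t$ with constant term
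$\int_{G\backslash\widetilde M_0}A_0^\rho$.
\end{proof}

\subsection{Closed singular strata}\label{closedSection}

Suppose now that every $\Sigma_j$ is closed, and assume the product hypothesis
of \cite{BKR}. The strata have disjoint tubes, so we may cut off the given
homotopies and perform them all at once. Near $\Sigma_j$ we then have
\[
E=E_N\mathbin{\widehat\otimes}E_j,\qquad D=D_N\otimes1+B_j,\qquad
D_N=Z\big(\partial_r+\tfrac1rD_j^S\big).
\]
Here $B_j$ is the horizontal lift of $D_j$ twisted by the graded bundle $E_N$.
It is formed with invariant connections that make the symbol of $D_N$
parallel. Let $k$ be the codimension of $\Sigma_j$.

For $k\ge2$, let $V_{j,\lambda}\to\Sigma_j$ be the $\lambda$-eigenbundle of
$D_j^{S+}$, the part of $D_j^S$ acting on $E_N^+$. The blowup of
\cite[\S\S6.3.2, 7.2]{BKR} replaces $D_N^+$ by
\[
Q^+=Z\big(\partial_r+\psi^{-1}D_j^{S+}\big)
\]
and takes its adjoint for the metric $dr^2+\psi_1^2d\theta^2$. The positive
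functions $\psi$ and $\psi_1$ equal $r$ for $r\ge3\varepsilon$. They are
constant for $r\le\varepsilon$, where $\psi=\varepsilon$. We take the same
$\varepsilon$ for all $j$.

We close up this cylinder by altering both functions on $r<\varepsilon/4$, so
that they equal $r$ near $0$. With $C_j=\{r\le\varepsilon/2\}$, this is a
desingularization in our sense. The integral of $A_0^\rho$ is the one in
\cite{BKR}, because the integrand vanishes on a cylinder: there the odd
unitary $Z$ commutes with $\widetilde D^2$.

For $k=1$ the operator is already cylindrical, with $S=0$. We then put
$V_{j,0}=E_N^+$ and $V_{j,1}=E_N^-$, and let all other $V_{j,\lambda}$ be zero.
This reproduces the convention for $h$ and $\eta$ in \cite[\S6.4]{BKR}.

\begin{theorem}\label{closed}
Suppose the singular strata are closed and $D$ is homotopic to a product near
each of them. Put $i_j(\lambda)=\ind^\rho(D_j\otimes V_{j,\lambda})$. Then
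\[
\ind^\rho(D)=\int_{G\backslash\widetilde M_0}A_0^\rho
+\frac12\sum_ji_j(0)
-\frac12\bigg[\sum_j\sum_{\lambda\ne0}
\frac{\sign\lambda}{|\lambda|^{s}}\,i_j(\lambda)\bigg]_{s=0}.
\]
The series converges for large $\operatorname{Re}s$, and its meromorphic
continuation is regular at $0$.
\end{theorem}

\begin{proof}
If $k=1$, then $L=0$ and $\widehat L$ consists of the constants. So
$\beta_j=\frac12(i_j(0)-i_j(1))$, as required.

Let $k\ge2$. For $u\in V_{j,\lambda}$, the corresponding even and odd solutions
of the fibre equation are
\[
\exp\Big(-\lambda\int\frac{dr}\psi\Big)u,\qquad
\psi_1^{1-k}\exp\Big(\lambda\int\frac{dr}\psi\Big)Zu.
\]
The first is bounded at the origin only if $\lambda\le0$, and at infinity only
if $\lambda\ge0$. For $\lambda=0$ it is constant, by Lemma \ref{spectrum}. The
second would need both $\lambda\ge k-1$ and $\lambda\le0$. Hence $L=0$ and
$\widehat L=V_{j,0}\otimes E_j$. For $\lambda\ne0$,
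\[
F_{j,\lambda/\varepsilon}=(V_{j,\lambda}\oplus ZV_{j,-\lambda})\otimes E_j,
\]
and $ZV_{j,-\lambda}$ is odd. The McKean--Singer identity on the closed
manifold $\Sigma_j$ now gives
\[
2\beta_j(t)=i_j(0)-\sum_{\lambda\ne0}\sign(\lambda)
\erfc(|\lambda|\sqrt t/\varepsilon)\,i_j(\lambda).
\]
By \eqref{est2}, $i_j(\lambda)$ grows at most polynomially. Take the series on
the right, sum over the strata with $k\geq2$, and use
\[
\int_0^\infty\erfc(\mu\sqrt t)\,t^{s/2-1}dt
=\frac2s\cdot\frac{\Gamma(\frac{s+1}2)}{\sqrt\pi}\,\mu^{-s}.
\]
By Theorem \ref{main}, the summed series has an expansion in powers of
$\sqrt t$. Its Mellin transform is therefore meromorphic, with at most a
simple pole at $0$ whose residue is twice the constant term. So the Dirichlet
series is regular at $0$, and its value there is that constant term.
\end{proof}

\subsection{Flat normal data}\label{flatSection}

We recall the rest of the notation in \eqref{printed}. Let $H$ be an isotropy
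group of $\Sigma_j$, and fix a component of $\Sigma_j^H$. The elements of the
normalizer of $H$ that preserve this component permute the irreducible
representations of $H$. The index $b$ runs over the orbits of this action, and
$n_b$ is the size of the orbit.

Every $G$-bundle on $\Sigma_j$ splits accordingly as $V=\bigoplus_bV^b$. All
members of $b$ have the same multiplicity in a fibre of $V^b$, since
multiplicities are constant on the component. The bundle $W^b\neq0$ is the
$b$-part of $\Sigma_j\times V'$, for a chosen representation $V'$ of $G$. The
spectral invariants are
\[
h(D_j^{S+,b})=\rank V_{j,0}^b,\qquad
\eta(D_j^{S+,b})=\bigg[\sum_{\lambda\ne0}\frac{\sign\lambda}{|\lambda|^{s}}
\rank V^b_{j,\lambda}\bigg]_{s=0}.
\]
The latter is well defined by the appendix. Finally, $A^\rho_{j,b}$ is the
integrand of $D_j\otimes W^b$ on the whole $\rho$-isotypical space. On a
closed stratum its integral is $\dim V_\rho\cdot\ind^\rho(D_j\otimes W^b)$.

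We say that the normal data are \textbf{flat} if $G\backslash\Sigma_j$ is
covered by slices in $\Sigma_j^H$ with the following two properties. Over each
slice, $(N,E_N,D_N)$ is trivialized $H$-equivariantly. On overlaps, the slices
are related by locally constant elements of $G$, and the trivializations by
locally constant matrices. This holds if $\Sigma_j$ is a single orbit. It also
holds if $G$ is finite and the connections on $N$ and $E_N$ are flat.

\begin{corollary}\label{flat}
In Theorem \ref{closed}, suppose that the normal data are flat. Then
\eqref{printed} holds with the factor $n_b$ deleted.
\end{corollary}

\begin{proof}
The bundles $V^b_{j,\lambda}$ and $W^b$ are trivial over the slices, with
locally constant transition maps. Give each the invariant connection that is
trivial along the slices and agrees at $y$ with the Lie derivative along
$\mathfrak g_y^\perp$, for a fixed invariant inner product on $\mathfrak g$.
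The fibres of the two bundles are proportional as $H$-modules, so suitable
multiples of them are locally isomorphic as $G$-bundles with connection. The
integrands of the two twists of $D_j$ are therefore proportional, and
\[
\ind^\rho(D_j\otimes V^b_{j,\lambda})
=\frac{\rank V^b_{j,\lambda}}{\rank W^b}\,\ind^\rho(D_j\otimes W^b).
\]
Only the finitely many $b$ that occur in $V_\rho\otimes E_j^*$ contribute.
Substitute this in Theorem \ref{closed}.
\end{proof}

\section{Examples}\label{examples}

In the first two examples, $G$ is finite and abelian and acts effectively, and
the isotropy group $H_j$ acts trivially on $E_j$. Then $n_b=1$, and $A_0^\rho$
is independent of $\rho$. The integrand $A^\rho_{j,b}$ is the ordinary
integrand $A(D_j)$ of the blown-up operator on the stratum if
$\rho|_{H_j}=b$, and it is zero otherwise.

Multiply \eqref{printed} by $\rho(g)$, where $g\ne1$, and sum over $\rho$. The
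principal term drops out, and \eqref{printed} would imply
\begin{equation}\label{character}
\Str(g|_{\ker D})=\sum_{j:\,g\in H_j}\xi_j(g)\int_{\widetilde\Sigma_j}A(D_j),
\end{equation}
where
\[
2\xi_j(g)=\tr(g|V_{j,0})-\bigg[\sum_{\lambda\ne0}
\frac{\sign\lambda}{|\lambda|^{s}}\tr(g|V_{j,\lambda})\bigg]_{s=0}.
\]
For the Dolbeault operator on a normal space $\mathbb C$, we have
$D^{S+}=i\partial_\theta$. Each integer $\lambda$ is a simple eigenvalue, and
the map $z\mapsto-z$ acts on $V_\lambda$ by $(-1)^\lambda$. So
$\xi(\pm1)=\frac12$.

\begin{example}[A twisted normal bundle]
Let $D$ be the Dolbeault operator of $\mathbb{CP}^2$, and let $G=\mathbb Z_2$
be generated by $g=\operatorname{diag}(1,1,-1)$. The singular strata are a
point and a line with normal bundle $\mathcal O(1)$. Near the line, $D$ is
homotopic to the product of the normal and tangential Dolbeault operators.
Curvature of the normal bundle is expressly allowed in \cite[\S7.4]{BKR}.

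The left side of \eqref{character} is $1$. The line contributes
$\frac12\cdot1$. At the point, $g$ acts by $\pm1$ on $E^\pm\cong\mathbb C^2$,
and Lemma \ref{spectrum} gives
\[
\tr(g|V_{-l})=-\tr(g|V_{l+3})=(-1)^l(l+1)(l+2),\qquad l\ge0.
\]
For alternating polynomial series, zeta and Abel summation agree. So the point
contributes $2/(1+1)^3=\frac14$, and \eqref{character} reads $1=\frac34$.

No other choice of product repairs this. By Lemma \ref{spectrum}, the line
would contribute $\frac12\tr(g|E_N^+)\Str(g|_{\ker D_j})$, which lies in
$\frac12\mathbb Z$.

Theorem \ref{closed} gives the right value. On the line,
$V_\lambda=\mathcal O(\lambda)$, so the twisted operator has index
$1+\lambda$. The line therefore contributes
\[
\frac12-\bigg[\sum_{\lambda\ge1}(-1)^\lambda\lambda^{1-s}\bigg]_{s=0}
=\frac12+\frac14,
\]
and the total is $\frac34+\frac14=1$.
\end{example}

\begin{example}[Nested strata]
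Let $Y=\mathbb C/\mathbb Z[i]$, let $G=\{\pm1\}^2$ act on $M=Y\times Y$, and
let $D$ be the Dolbeault operator. Along every stratum, $D$ is exactly a
product with trivial normal data. For $g=(1,-1)$, the left side of
\eqref{character} is $(1-1)(1+1)=0$.

The strata fixed by $g$ are sixteen points and four copies of $Y$ with four
punctures. At a point, $g$ has trace zero on $E^+$ and on $E^-$, so $\xi(g)=0$
by Lemma \ref{spectrum}. On a copy of $Y$, we blow up $D_j$ at the four
punctures by the recipe of Section \ref{closedSection}, as
\cite[\S7 and Theorem 9.2(2)]{BKR} prescribes. Theorem \ref{closed} for the
action of $\pm1$ on $Y$, summed over $\rho$, gives
\[
0=\int_{\widetilde Y}A(D_j)+4\cdot\tfrac12.
\]
Hence the right side of \eqref{character} is
$4\cdot\frac12\cdot(-2)=-4$, which is not $0$.

Here the first blowup destroys the product form along the remaining strata. A
homotopy that restores it also changes the operator on the spheres around the
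sixteen points. Theorem \ref{main} uses the changed spherical operator, while
\eqref{printed} keeps the round one.
\end{example}

\begin{example}[The factor $n_b$]
Let $G=S_3$ act on $S^2\times S^2$. On the first factor, odd permutations act
antipodally and even ones act trivially. On the second, $G$ acts as the
symmetries of an equatorial triangle and fixes the poles. Let $V$ be the
two-dimensional irreducible representation, and let $D$ be the de Rham
operator tensored with $V$.

The singular strata are two copies of $S^2$ with $H=\mathbb Z_3$. Their normal
data are flat, with $E_N=\Lambda^*\mathbb R^2\otimes V$. The operator $D^{S+}$
is $(i\partial_\theta\oplus-i\partial_\theta)\otimes1_V$, so every $\eta$
vanishes. The only nonzero $h$ equals $4$. It belongs to the pair $b$ of
nontrivial characters of $H$, for which $n_b=2$ and $W^b=S^2\times V$.

For $\rho=V$ we have $\ind^\rho(D_j\otimes W^b)=2$. By Corollary \ref{flat} the
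two strata contribute $4$ in all. In \eqref{printed}, which has the same
principal term, they contribute $2$.
\end{example}

\section{Appendix: The spectrum of the spherical operator}

Let $D_N=Z(\partial_r+r^{-1}D^S)$ be the constant coefficient Dirac operator
of a graded Clifford module $E_N$ over $N=\mathbb R^k$, where $k\ge2$. Suppose
that it is equivariant under a compact group $H$. Writing $c_i=c(dx_i)$, we
have
\[
D^S=-\sum_{i<j}c_ic_j(x_i\partial_j-x_j\partial_i),
\]
which is self-adjoint. Let $P_l^\pm$ be the space of $E_N^\pm$-valued
homogeneous polynomials of degree $l$ annihilated by $D_N$. The following is
the classical theory of spherical monogenics \cite{DSS}. Related computations
of equivariant eta invariants appear in \cite{JTY}.

\begin{lemma}\label{spectrum}
The eigenspaces of $D^{S+}$ are $V_{-l}=P_l^+$ and $V_{l+k-1}=ZP_l^-$, for
$l\ge0$. As virtual $H$-modules,
\[
P_l^\pm=\Sym^lN^*\otimes E_N^\pm-\Sym^{l-1}N^*\otimes E_N^\mp.
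\]
\end{lemma}

\begin{proof}
We have $D^Su=\lambda u$ if and only if $D_N(r^{-\lambda}u)=0$ away from the
origin. Suppose that $\lambda<k-1$. Then $D_N(r^{-\lambda}u)$ is a distribution
supported at $0$ and homogeneous of degree greater than $-k$, so it vanishes.
Thus $r^{-\lambda}u$ is smooth and homogeneous, and hence a polynomial.

The symmetry of $D_N$ gives $D^SZ+ZD^S=(k-1)Z$. So $Z$ reverses parity and
exchanges $\lambda$ with $k-1-\lambda$, which accounts for the eigenvalues
$\lambda\ge k-1$. Finally, $D_N$ is surjective on polynomials because its
square, the Laplacian, is surjective. This gives the last formula.
\end{proof}

By Hilbert's finiteness theorem, each isotypical part of
$\Sym N^*\otimes E_N^\pm$ is a finitely generated module over the finitely
generated ring of invariants. Its dimension in degree $l$ is therefore a
quasi-polynomial for large $l$. So the eta function of each isotypical part of
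$D^{S+}$ is, up to an entire function, a finite combination with entire
coefficients of Hurwitz functions $\zeta(s-d,\alpha)$ with integers $d\ge0$.
These are regular at $s=0$.

\end{document}
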